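\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sf}{\mathcal{S}^{\mathrm{fin}}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\Cois}{\mathrm{CoisCorr}}
\newcommand{\Bord}{\mathrm{Bord}^{\mathrm{or}}_{0,n}}
\newcommand{\ALG}{\mathrm{ALG}}
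\newcommand{\oALG}{\overline{\mathrm{ALG}}}
\newcommand{\SPAN}{\mathrm{SPAN}}
\newcommand{\COSPAN}{\mathrm{COSPAN}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\PreOr}{\mathrm{PreOr}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Form}{\mathrm{Form}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\dArt}{\mathrm{dArt}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{Oriented Field Theories from Shifted Poisson Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every shifted Poisson stack $X$ determines an oriented fully extended TQFT, $M\mapsto X^M$, with values in the $(\infty,n)$-category of coisotropic correspondences of Haugseng, Melani and Safronov. The construction uses neither the Cobordism Hypothesis nor a comparison of models for higher Morita categories. It is defined on all iterated cospans of finite spaces that satisfy Poincar\'e duality over the base field. We obtain it from a description of the Morita category of Poisson algebras by a tower built from categories of cospans, which also shows unconditionally that the target has duals.
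\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Poisson Stacks and Field Theories}
If $X$ is an $s$-shifted symplectic derived stack and $M$ is a closed oriented $d$-manifold, then the mapping stack $X^M$ is $(s-d)$-shifted symplectic. This is the form of the AKSZ construction due to Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}. Calaque, Haugseng and Scheimbauer \cite{CHS} showed that it extends to an oriented fully extended TQFT with values in Lagrangian correspondences.

For Poisson stacks the natural target is the symmetric monoidal $(\infty,n)$-category $\Cois^s_n$ of Haugseng, Melani and Safronov \cite{HMS}. Their main theorem says that $\Cois^s_n$ has duals, assuming the conjecture that the higher Morita categories of \cite{Morita} do. If one also assumes the Cobordism Hypothesis, each Poisson stack then gives a \emph{framed} TQFT. Their identification of the space of objects of $\Cois_n^s$ depends on a further conjecture, about completeness. At the end of \cite[\S 3.4]{HMS} they suggest that there should be a Poisson AKSZ construction which gives \emph{oriented} TQFTs.

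There has been progress in two directions. Duals exist in the factorization algebra models of the Morita category, by Gwilliam--Scheimbauer \cite{GS} and Scheimbauer--Steffens--Stewart \cite{SSS}. The latter paper announces a comparison with the model of \cite{Morita}, which would give duals in $\Cois^s_n$. On the AKSZ side, after Johnson-Freyd's work in the formal setting \cite{JF}, Tomi\'c \cite{Tomic} has constructed shifted Poisson structures on individual mapping stacks. Francis, Gwilliam and Kaipa \cite{FGK} have quantized $X^M$ under a framing hypothesis on $M$.

In this paper we construct the oriented extended field theories, and we remove the conjectural hypotheses from the results of \cite{HMS} on duals and objects.

\subsection{The Case of a Single Cospan}
The idea is already visible for one oriented bordism $K_0\to K\leftarrow K_1$ of dimension $d+1$. It induces a span
\[ X^{K_0}\leftarrow X^K\to X^{K_1}. \]
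Pulling back $\bL_X$ along the evaluation maps gives a local system $L$ on $K$, and the cotangent complex of $X^K$ is $C_*(K;L)$. By Poincar\'e--Lefschetz duality, the conormal complex of the span is
\[ \mathrm{fib}\bigl(C_*(\partial K;L)\to C_*(K;L)\bigr)\simeq C^*(K;L)[d]. \]
Combining the cup product, the bivector of $X$ and the fundamental classes, we get bivectors on $X^{K_0}$ and $X^{K_1}$, and a homotopy between their restrictions to the conormal complex. This is the first layer of a coisotropic structure.

The other layers are polyvectors of arity $q\geq 3$, which express the Jacobi identity and its coherences. They must be chosen compatibly with all gluings of manifolds with corners. We require in addition that they be natural in the Poisson algebra, homogeneous in its bracket, and additive for tensor products of Poisson algebras. We prove that the complex of such polyvectors is \emph{acyclic} for $q\geq3$. The higher layers therefore exist and are unique. The only property of manifolds that enters is Poincar\'e duality.

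\subsection{Overview of Results}
We work over a field $k$ of characteristic $0$, and fix $n\geq1$ and integers $s,d$. To carry out the argument above we need to know that the Morita category of Poisson algebras really is built from such layers.

\begin{thm}[See Theorems \ref{thm:tower} and \ref{thm:duals}]
The Morita $(\infty,n)$-category of $\bP_m$-algebras is the limit of a tower that starts with cospans of commutative algebras, and in which every map is a base change of a functor between $(\infty,n)$-categories of cospans. Consequently $\Cois^s_n$ has duals, and its space of objects is the space of $s$-shifted Poisson stacks.
\end{thm}

Let $\mathrm{Or}^d_n$ be the $(\infty,n)$-category of finite spaces with $d$-dimensional Poincar\'e duality over $k$ and their iterated Poincar\'e cospans (Definition \ref{defn:or}). Our main result is the following.

\begin{thm}[See Theorem \ref{thm:aksz}]
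Every $s$-shifted Poisson stack $X$ determines a symmetric monoidal functor
\[ \mathrm{Or}^d_n\longrightarrow \Cois^{s-d}_n,\qquad K\longmapsto X^K. \]
\end{thm}

\begin{cor}[See Corollary \ref{cor:tqft}]
Every object $X$ of $\Cois^s_n$ is the value at the positive point of a canonical oriented extended TQFT
\[ \Bord\longrightarrow\Cois^s_n,\qquad M\longmapsto X^M. \]
\end{cor}

The underlying construction on algebras is unique up to contractible choice, in the sense of Theorem \ref{thm:affine}. If one does assume the Cobordism Hypothesis, our results classify all oriented TQFTs with this target (Corollary \ref{cor:so}). We do not treat sources other than Betti stacks, nor the comparison with Lagrangian correspondences conjectured in \cite[\S 3.4]{HMS}.

Several ideas come from earlier work. The filtration by arity is used for single algebras in \cite{Melani,Pridham,CPTVV}. A relation between Morita categories of quadratic forms and isotropic correspondences, like that in \S\ref{sec:forms}, was proposed by Gwilliam and Haugseng \cite{GH}. The acyclicity theorem is a variant of the computation of the tree part of hairy graph homology \cite{AT}. The principle that compatibility with tensor products selects connected graphs appears in \cite{FTW}, and our proof uses Pirashvili's methods \cite{Pir}.

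\section{Categorical Preliminaries}

After fixing notation in \S\ref{sec:review}, we compute the Morita categories of fibrations in \S\ref{sec:fib} and of objects with forms in \S\ref{sec:forms}. Oriented cospans are introduced in \S\ref{sec:or}. Throughout, $\Hom$ denotes a mapping complex, chains have coefficients in $k$, and we enlarge the universe when needed. We write $\int F$ for the source of the cocartesian fibration classified by $F$.

\subsection{Review of Cospans and Higher Morita Categories}\label{sec:review}
Let $I=([i_1],\dots,[i_n])\in\Delta^n$. A \emph{box} in $I$ is a product of non-empty intervals, which we also regard as an object of $\Delta^n$. The boxes form a poset $\Bx(I)$ under inclusion. A \emph{cell} is a box whose sides have length at most $1$. A map $o\colon J\to I$ induces a map $\Bx(J)\to\Bx(I)$, and we write $h(o)$ for the smallest box containing the image of $o$.

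If $\cB$ has pushouts, $\COSPAN(\cB)_I$ is the space of \emph{cocartesian} diagrams $\Bx(I)\to\cB$, meaning those left Kan extended from the cells. This is an $n$-uple Segal space. Let $U$ be the right adjoint that extracts the underlying $n$-fold Segal space. By \cite[Corollaries 8.5 and 12.5]{Spans}, $U\COSPAN(\cB)$ is complete, and it has duals if $\cB$ has finite colimits. Given a functor $F$ from $\cB$ to $n$-uple Segal spaces, there are spans with coefficients $\SPAN(\cB^\op;F)$ \cite[\S2.3]{HMS}. The fibre over $b\in\COSPAN(\cB)_I$ is the end $\lim_{\sigma\subseteq\tau}F(b_\tau)_\sigma$.

Let $\cV$ be symmetric monoidal and put $\cO_I=(\Delta^n_{/I})^\op$. An \emph{$\cO_I$-algebra} is a section of the cocartesian fibration for
\[ (o\colon J\to I)\longmapsto \cV^{\{n\text{-cells of }J\}} \]
that is cocartesian over inert maps. The space $\oALG(\cV)_I$ of these algebras preserves limits in $\cV$. If $\cV$ has geometric realizations compatible with $\otimes$, the \emph{composite} algebras form an $n$-uple Segal space $\ALG(\cV)$. The Morita category $\mathfrak{alg}_n(\cV)$ is the completion of $U\ALG(\cV)$ \cite{Morita}. Being composite is a condition on bar constructions, so it is detected by conservative symmetric monoidal functors that preserve realizations.

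We use two natural equivalences from \cite[\S\S2.4, 2.6]{HMS}:
\begin{align}
\COSPAN(\textstyle\int F)&\simeq\SPAN(\cB^\op;\COSPAN(F)),\label{eq:coeff}\\
\COSPAN(\cB)&\simeq\ALG(\cB^\amalg).\label{eq:cocart}
\end{align}
In \eqref{eq:coeff}, $F$ takes values in $\infty$-categories with pushouts and functors preserving them. The equivalence restricts a diagram to $\sigma$ and pushes it forward to $F(b_\tau)$. In \eqref{eq:cocart}, $\cB$ has finite colimits, and $b$ goes to the algebra $o\mapsto(b_{o(c)})_c$.

\begin{remark}\label{rmk:monoidal}
These constructions preserve finite products of their inputs. They therefore preserve commutative monoids, and natural maps between them are symmetric monoidal. For instance, if $\cB$ has finite colimits and $F$ takes values in commutative monoids, then $(\cB,F)$ is a commutative monoid via $F(b)\times F(b')\to F(b\amalg b')$. In \cite{HMS} the monoidal structures are defined by delooping. The delooping equivalences are also natural and preserve products, so the two definitions agree by the Eckmann--Hilton argument.
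\end{remark}

For $G\colon\cB\to\Mod_k$ we put $\cB_G=\int\Omega^\infty G$. If $\cB$ has finite colimits, this is symmetric monoidal under the \emph{external sum} of Remark \ref{rmk:monoidal}.

\begin{lemma}\label{lem:lifts}
The space of lifts of a map of $n$-simplicial spaces $Z\to\COSPAN(\cB)$ to $\COSPAN(\cB_G)$ is
\[ \Omega^\infty\lim_{(I,z)\in\Delta^n_{/Z}}G(z_I), \]
where $z_I\in\cB$ is the value of $z$ on the largest box.
\end{lemma}
\begin{proof}
Both sides take colimits in $Z$ to limits, so we may take $Z$ to be represented by $I$. Left fibrations create pushouts, so the space of lifts is $\Omega^\infty\lim_{\Bx(I)}G$. The functor $h\colon\Delta^n_{/I}\to\Bx(I)$ is natural in $I$. It is coinitial because $\{o: h(o)\subseteq\sigma\}=\Delta^n_{/\sigma}$ has a terminal object.
\end{proof}

\subsection{Morita Categories of Fibrations}\label{sec:fib}

\begin{propn}\label{prop:fib}
Let $\cB$ have finite colimits, and let $F$ be a functor from $\cB$ to symmetric monoidal $\infty$-categories. The fibre of $\oALG(\int F)_I\to\oALG(\cB^\amalg)_I$ over a diagram $b$ is naturally equivalent to $\lim_{\sigma\subseteq\tau}\oALG(F(b_\tau))_\sigma$.
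\end{propn}
\begin{proof}
The fibre consists of the sections of the fibration for $o\mapsto\prod_cF(b_{o(c)})$ that are cocartesian over inert maps. The comparison map restricts a section to $\cO_\sigma$ and pushes it forward to $F(b_\tau)$.

Both sides are limit-preserving functors of the diagram $F\circ b$ on $\Bx(I)$. Any such diagram is a totalization of products of coinduced ones. So we may assume that its value at $\tau$ is a fixed $\cV$ when $\tau$ lies in some box $\rho$, and is terminal otherwise. The end is then $\oALG(\cV)_\rho$.

Let $o\cap\rho$ be the restriction of $o$ to $o^{-1}(\rho)$. If this preimage is empty, then $o$ has no map to an object of $\cO_\rho$, and the fibre over $o$ is terminal. Otherwise the inert map $o\to o\cap\rho$ is initial among such maps and induces an equivalence of fibres. Moreover, $o\mapsto o\cap\rho$ preserves inert maps. So our sections are exactly the relative right Kan extensions of $\cO_\rho$-algebras in $\cV$.
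\end{proof}

\subsection{Morita Categories of Forms}\label{sec:forms}
Let $\cD$ be a presentable stable $k$-linear $\infty$-category. The cellular chains $\tau\mapsto C^{\mathrm{cell}}_*(\tau)$ are a projective resolution of the constant functor $k$ on $\Bx(J)$. This resolution is strictly functorial in $J$: a map $o$ sends an edge $[u-1,u]$ to the sum of the edges between $o(u-1)$ and $o(u)$. Hence, for $K\colon\Bx(J)\to\cD$, the object $\lim K$ is naturally the total object of a finite complex with terms
\[ C^\epsilon(K)=\bigoplus_c K_c,\qquad \epsilon\subseteq\{1,\dots,n\}. \]
Here $c$ runs over the cells whose edges have set of directions $\epsilon$. Writing $C^{\mathrm{top}}$ for the term of degree $n$, we get a natural map
\begin{equation}\label{eq:top}
C^{\mathrm{top}}(K)\longrightarrow(\lim K)[n].
\end{equation}
Its cofibre has a finite filtration by shifts of the other $C^\epsilon(K)$. For $t\notin\epsilon$, the term $C^\epsilon(K)$ is a product indexed by the vertices of $[j_t]$.

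For $K\in\COSPAN(\cD)_I$ put
\[ (DK)_\sigma=\lim_{\tau\subseteq\sigma}K_\tau. \]
When $n=1$ the cellular formula reads $(DK)_{[0,i]}=K_0\times_{K_{01}}K_1\times_{K_{12}}\cdots\times_{K_{i-1,i}}K_i$. Thus $DK$ is a cocartesian diagram in $\cD^\op$. Since pushout squares in $\cD$ are pullbacks, the restriction map $(DK)_{h(o)}\to\lim o^*K$ is an equivalence for every $o$. Both statements follow for all $n$ by treating one variable at a time. We obtain a map
\[ D\colon\COSPAN(\cD)\longrightarrow\COSPAN(\cD^\op). \]

Now let $Q\colon\cD^\op\to\Mod_k$ satisfy $Q(0)=0$ and take geometric realizations to totalizations. Let $\Form(\cD,Q)=((\cD^\op)_Q)^\op$ be the $\infty$-category of pairs $(M,\xi\in\Omega^\infty Q(M))$, with the external sum. Its projection to $\cD$ creates realizations.

\begin{propn}\label{prop:forms}
Put $Q_n(N)=Q(N[n])[n]$. There is a pullback square, natural in $(\cD,Q)$,
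\[\begin{tikzcd}
\ALG(\Form(\cD,Q))\ar[r]\ar[d]&\COSPAN((\cD^\op)_{Q_n})\ar[d]\\
\COSPAN(\cD)\ar[r,"D"]&\COSPAN(\cD^\op).
\end{tikzcd}\]
\end{propn}
\begin{proof}
Let $K\in\COSPAN(\cD)_I$. As $\cD^\amalg\simeq\cD^\times$, the corresponding algebra is a monoid $M\colon\cO_I\to\cD$, namely
\[ M(o)=C^{\mathrm{top}}(o^*K). \]
Indeed, the two sides have the same structure maps up to homotopy. This suffices, because natural maps between finite sums of evaluation functors form discrete spaces by the Yoneda lemma.

The monoidal $\infty$-category $\Form(\cD,Q)$ is a full subcategory of the slice of presheaves on $\cD$ over the commutative group $\Omega^\infty Q$. So a lift of $M$ is a natural transformation $M(o)\to\Omega^\infty C^{\mathrm{top}}(Q)$, where $Q$ is regarded as a constant diagram on $\Bx(J)$. Apply \eqref{eq:top} to this constant diagram. For $t\notin\epsilon$, the functor $o\mapsto C^\epsilon(Q)$ is right Kan extended from the objects with $j_t=0$. On those objects $M=0$, and $Q(0)=0$, so the complex of maps from $M$ to $C^\epsilon(Q)$ vanishes. Thus the space of lifts of $M$ is
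\[ \Omega^\infty\lim_{o\in\Delta^n_{/I}}Q(M(o))[n]. \]

A second use of \eqref{eq:top} gives maps $M(o)\to(DK)_{h(o)}[n]$, and hence
\begin{equation}\label{eq:compare}
\lim_o Q_n((DK)_{h(o)})\longrightarrow\lim_oQ(M(o))[n].
\end{equation}
By Lemma \ref{lem:lifts}, this defines a natural map from the pullback to $\ALG(\Form(\cD,Q))$. By the Segal conditions it suffices to show that \eqref{eq:compare} is an equivalence when all $i_t\leq1$.

In that case we compute both limits by first right Kan extending along $h$. The fibre $h^{-1}(\sigma)$ is coinitial in $\{o:\sigma\subseteq h(o)\}$, since its inclusion has the right adjoint $o\mapsto o\cap\sigma$. This fibre is a product of copies of $\Delta$: one for each side of $\sigma$ of length $0$, and two for each side of length $1$. On it, $C^\epsilon(o^*K)$ is, in a direction $t\notin\epsilon$, a finite sum of \v Cech nerves $[j]\mapsto Y^{j+1}$. These have realization zero. Therefore the colimit of $M$ over $h^{-1}(\sigma)^\op$ is $(DK)_\sigma[n]$, and $Q$ takes this colimit to a limit.
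\end{proof}

\subsection{Oriented Cospans}\label{sec:or}
For a space $B$, let $\Sf_{/B}$ be the $\infty$-category of finite spaces with a map to $B$. It is freely generated by $B$ under finite colimits. Put $\PreOr^d(B)=(\Sf_{/B})_{C_*[-d]}$. A point $K$ of $\COSPAN(\PreOr^d(B))_I$ carries classes $k[d]\to\lim_{\tau\subseteq\sigma}C_*(K_\tau)$. For a local system $L$ on $K_\sigma$, the cap products $C_*(K_\tau)\otimes C^*(K_\sigma;L)\to C_*(K_\tau;L)$ then give a map
\begin{equation}\label{eq:cap}
C^*(K_\sigma;L)[d]\longrightarrow\lim_{\tau\subseteq\sigma}C_*(K_\tau;L).
\end{equation}

\begin{defn}\label{defn:or}
We call $K$ \emph{oriented} if \eqref{eq:cap} is an equivalence for all $\sigma$ and all $L\colon K_\sigma\to\Mod_k$. We write $\OR^d(B)\subseteq\COSPAN(\PreOr^d(B))$ for the oriented diagrams, and $\mathrm{Or}^d_n$ for the $(\infty,n)$-category presented by $U\OR^d(*)$.
\end{defn}

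This is a version for spaces of the definition in \cite{CHS}. Both sides of \eqref{eq:cap} commute with simplicial operators and are right Kan extended from cells. Hence $\OR^d(B)$ is an $n$-uple Segal space, and it is closed under disjoint union.

Both sides also preserve colimits in $L$, since the spaces are finite. So \eqref{eq:cap} remains an equivalence for local systems in any $\cD$ as in \S\ref{sec:forms}. In other words, we have an equivalence
\begin{equation}\label{eq:PD}
C^*[d]\simeq D\circ C_*\colon\OR^d(\cD^\simeq)\longrightarrow\COSPAN(\cD^\op),
\end{equation}
natural in $\cD$. It is symmetric monoidal by Remark \ref{rmk:monoidal}, because the maps $C_*(K_\tau)\to\Hom(C^*(K_\sigma;L),C_*(K_\tau;L))$ are natural for all maps of diagrams $K$.

Finally, applying \eqref{eq:coeff} to $K\mapsto(K,\id_K)$ gives a symmetric monoidal map
\begin{equation}\label{eq:taut}
\OR^d(B)\longrightarrow\SPAN\bigl((\Sf_{/B})^\op;\OR^d(-)\bigr).
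\end{equation}

\section{Higher Morita Categories of Poisson Algebras}

In \S\ref{sec:pois} we build Poisson algebras one bracket at a time. In \S\ref{sec:tower} we pass to Morita categories and deduce the existence of duals.

\subsection{Poisson Algebras}\label{sec:pois}
We need to keep track of homogeneity in the bracket. By a \emph{tensor category} we mean a presentably symmetric monoidal stable $\infty$-category $\cC$ under the $\infty$-category $\Mod_k^{\mathrm{gr}}$ of weight-graded complexes. We write $(1)$ for the weight twist, and the bracket of a $\bP_m$-algebra is a map $A^{\otimes2}\to A(1)[1-m]$. Every presentably symmetric monoidal $k$-linear stable $\infty$-category is a tensor category with trivial twist, and there we recover the usual notion.

We use the standard facts that in characteristic $0$ algebras over a dg operad can be rectified \cite{Enr}, and that they are corepresented by the derived category of right modules over the operad. Strict constructions are made once, in these universal examples and their analogues for tuples of algebras, and so are natural in $\cC$. This also defines them on morphisms, which are algebras in $\cC^{\Delta^1}$.

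For $q\geq2$, let $\cF_q$ be the $\infty$-category of commutative algebras $A\in\CAlg(\cC)$ with a map
\[ \xi\colon\Sym^q_A(\bL_A[m])\to A(q-1)[m+2]. \]
Precisely, put $Q_A(M)=\Hom_A(\Sym^q_A(M[m]),A(q-1))[m+2]$. Then $\cF_q$ is the pullback of $\int_A\Form(\Mod_A,Q_A)\to\int_A\Mod_A$ along $A\mapsto(A,\bL_A)$. The last functor preserves colimits, so $\cF_q$ is symmetric monoidal.

\begin{lemma}\label{lem:tower}
There is a tower of symmetric monoidal $\infty$-categories $\cV_q$, natural in $\cC$, such that
\[ \cV_1=\CAlg(\cC),\qquad \cV_q\simeq\cV_{q-1}\times_{\cF_q}\CAlg(\cC),\qquad\lim_q\cV_q\simeq\Alg_{\bP_m}(\cC). \]
Here $\CAlg(\cC)\to\cF_q$ is the zero section, $\cV_{q-1}\to\cF_q$ is a functor over $\CAlg(\cC)$, and $\cV_1\to\cF_2$ is also the zero section.
\end{lemma}
\begin{proof}
The shifted $L_\infty$-operad has generators $\ell_q\colon\Sym^q(A[m])\to A(q-1)[m+1]$. Let $T_q$ be the suboperad generated by $\ell_2,\dots,\ell_q$. Let $T'$ be free on a cycle $\xi$ of the same type as $d\ell_q$, and let $T''$ be free on $\xi$ and $\ell$ with $d\ell=\xi$. Then $T_q=T_{q-1}\amalg_{T'}T''$ is a cell attachment, so it gives a pullback of $\infty$-categories of algebras.

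For each of these operads $T$, let $\mathrm{Com}\circ T$ govern commutative algebras on which the generators of $T$ act by multiderivations, as in \cite{Melani}. This is a Hopf operad, with the generators acting on a tensor product by external sum. Put $\cV_q=\Alg_{\mathrm{Com}\circ T_q}(\cC)$. The union of the operads $\mathrm{Com}\circ T_q$ is quasi-isomorphic to $\bP_m$, which identifies the limit. Likewise $\mathrm{Com}\circ T''\to\mathrm{Com}$ is a quasi-isomorphism.

The forgetful functor $\Alg_{\mathrm{Com}\circ T}\to\Alg_T$ is conservative and preserves sifted colimits. Its left adjoint is $\Sym$, as one sees on free algebras. These left adjoints commute with restriction along the maps in our square of operads. Hence $\cV_q$ and $\cV_{q-1}\times_{\Alg_{\mathrm{Com}\circ T'}}\CAlg$ are monadic over $\Alg_{T_q}$ with the same monad, and so they are equivalent.

It remains to identify $\Alg_{\mathrm{Com}\circ T'}$ with $\cF_q$. A strict multiderivation is a form on K\"ahler differentials. The universal algebras and their tensor products are free as commutative algebras in coloured symmetric sequences, so their K\"ahler differentials compute their cotangent complexes. This gives a symmetric monoidal functor $\Alg_{\mathrm{Com}\circ T'}\to\cF_q$.

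If $Y$ is a $T'$-algebra, then $\bL_{\Sym Y}=\Sym Y\otimes Y$. So a map $\Sym Y\to A$ in $\cF_q$ is a map $Y\to A$ with a homotopy between the two resulting maps $\Sym^q(Y[m])\to A(q-1)[m+2]$. This is the same as a map of $T'$-algebras. Thus our functor takes free algebras on objects of $\cC$ to free objects of $\cF_q$. The functor $\cF_q\to\cC$ is conservative, and it creates sifted colimits because $A\mapsto\Sym^q_A(\bL_A[m])$ preserves them. The monadicity theorem \cite[Corollary 4.7.3.16]{HA} finishes the proof.
\end{proof}

\subsection{The Tower of Cospans}\label{sec:tower}
Let $\cE=\int_A\Mod_A^\op$, where $A$ runs over $\CAlg(\cC)$. This has finite colimits, since the base and the fibres do and base change is exact. Define $\Theta^s_q\colon\cE\to\Mod_k$ by
\[ \Theta^s_q(A,N)=\Hom_A\bigl(\Sym^q_A(N[s+1]),A(q-1)\bigr)[s+2]. \]
The \emph{conormal map} $\nu\colon\COSPAN(\CAlg(\cC))\to\COSPAN(\cE)$ is obtained by applying $A\mapsto(A,\bL_A)$ and then, through \eqref{eq:coeff}, applying $D$ to the coefficients. Explicitly,
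\[ \nu(A)_\sigma=\bigl(A_\sigma,\ \lim_{\tau\subseteq\sigma}A_\sigma\otimes_{A_\tau}\bL_{A_\tau}\bigr). \]

\begin{thm}\label{thm:tower}
Let $m=s+1-n$. Then $\ALG(\Alg_{\bP_m}(\cC))\simeq\lim_q\ALG(\cV_q)$. For $q\geq2$ there is a symmetric monoidal pullback square, natural in $\cC$,
\[\begin{tikzcd}
\ALG(\cV_q)\ar[r]\ar[d]&\COSPAN(\cE)\ar[d,"0"]\\
\ALG(\cV_{q-1})\ar[r]&\COSPAN(\cE_{\Theta^s_q[1]}).
\end{tikzcd}\]
The bottom map lifts $\nu$, and for $q=2$ it is the zero lift.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:fib} to $\Form(\Mod_{(-)},Q)$ and to $\Mod_{(-)}$. It shows that the fibre of $\ALG(\cF_q)_I$ over a cocartesian diagram $A$ is the end, over $\sigma\subseteq\tau$, of the spaces of lifts to $\Form(\Mod_{A_\tau},Q_{A_\tau})$ of the diagrams
\[ \Bx(\sigma)\ni\rho\longmapsto A_\tau\otimes_{A_\rho}\bL_{A_\rho}. \]
These diagrams are cocartesian, and $(Q_A)_n=\Theta^s_q(A,-)[1]$. So Proposition \ref{prop:forms} and \eqref{eq:coeff} identify $\ALG(\cF_q)$ with the pullback of $\COSPAN(\cE_{\Theta^s_q[1]})$ along $\nu$. By naturality for the map $0\to Q$, this identification respects zero sections. Now use Lemma \ref{lem:tower}, together with the facts that $\oALG$ preserves limits and that composite algebras are detected in $\CAlg(\cC)$.
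\end{proof}

\begin{cor}\label{cor:morita}
The $n$-fold Segal space $U\ALG(\Alg_{\bP_m}(\cC))$ is complete and has duals.
\end{cor}
\begin{proof}
The functor $U$ preserves limits, and limits of complete objects are complete. Both $U\COSPAN(\CAlg(\cC))$ and $U\COSPAN(\cE)$ have duals. A pullback has duals if its two factors do \cite[\S2.1]{HMS}. The same proof applies to the limit of a tower, since the space of extensions of a morphism to an adjunction is empty or contractible \cite[Theorem 4.4.18]{RV}.
\end{proof}

Let $\dArt$ denote derived Artin stacks locally of finite presentation. Formal localization \cite{CPTVV} gives a functor $X\mapsto\cM_X$ from $\dArt^\op$ to tensor categories with trivial twist, and algebras $\cP^\infty_X\in\CAlg(\cM_X)$. The only other fact we need about it is that
\begin{equation}\label{eq:P}
\textstyle\dArt^\op\longrightarrow\int_X\CAlg(\cM_X),\qquad X\longmapsto(X,\cP^\infty_X),
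\end{equation}
preserves finite colimits \cite[\S3.1]{HMS}. An \emph{$s$-shifted Poisson stack} is an $X\in\dArt$ with a lift of $\cP^\infty_X$ to a $\bP_{s+1}$-algebra. By definition \cite[\S3.3]{HMS}, $\Cois^s_n$ is the pullback
\[\begin{tikzcd}
\Cois^s_n\ar[r]\ar[d]&U\SPAN(\dArt;\mathfrak{alg}_n(\Alg_{\bP_{s+1-n}}(\cM)))\ar[d]\\
U\COSPAN(\dArt^\op)\ar[r]&U\SPAN(\dArt;\mathfrak{alg}_n(\CAlg(\cM))),
\end{tikzcd}\]
where the bottom map comes from \eqref{eq:P}, \eqref{eq:coeff} and \eqref{eq:cocart}.

\begin{thm}\label{thm:duals}
The $(\infty,n)$-category $\Cois^s_n$ has duals. Its space of objects is the space of $s$-shifted Poisson stacks.
\end{thm}
\begin{proof}
Given Corollary \ref{cor:morita}, we can argue as in \cite[\S3.3]{HMS}. Spans with coefficients have duals when the coefficients do \cite[\S2.3]{HMS}, so both factors of the pullback have duals. By completeness, an object is a stack $X$ with a lift of $\cP^\infty_X$ to an $\mathbb{E}_n$-algebra in $\bP_{s+1-n}$-algebras. By Poisson additivity \cite[Theorem 2.22]{Saf}, this is the same as a lift to a $\bP_{s+1}$-algebra.
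\end{proof}

\section{The AKSZ Construction}

We construct the AKSZ functor for Poisson algebras in \S\ref{sec:affine}, and globalize it in \S\ref{sec:stacks}. In this section $m=s-d+1-n$, and $\cV_q$ is the tower for $\bP_m$.

\subsection{Families of Poisson Algebras}\label{sec:affine}
Let $B(\cC)=\Alg_{\bP_{s+1}}(\cC)^\simeq$, a commutative monoid under tensor product. For a finite space $K$ and a family $A\colon K\to B(\cC)$, put
\[ W=\colim_{x\in K}A_x\in\CAlg(\cC),\qquad L_x=W\otimes_{A_x}\bL_{A_x},\qquad R_q(K,A)=\Theta^s_q(W,C^*(K;L)). \]
The functor $(K,A)\mapsto(W,C^*(K;L))\in\cE$ is the extension by finite colimits of $A\mapsto(A,\bL_A)$.

\begin{defn}
Let $Y$ be a functor from tensor categories to commutative monoids in $n$-uple Segal spaces. A \emph{bimonoidal map} $\OR^d(B)\to Y$ is a transformation
\[ \OR^d(B(\cC)^a)^b\longrightarrow Y(\cC)^{ab} \]
that is natural in $\cC$ and in $\langle a\rangle,\langle b\rangle\in\Fin$. Naturality in $\langle a\rangle$ expresses compatibility with tensor products of algebras, and naturality in $\langle b\rangle$ compatibility with disjoint unions.
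\end{defn}

\begin{constr}\label{constr:bivector}
The forgetful maps $B(\cC)^a\to\CAlg(\cC)^a$ extend by finite colimits, naturally in $\langle a\rangle$. So $W$ defines a bimonoidal map $\OR^d(B)\to\ALG(\cV_1)$. Using \eqref{eq:taut} and applying \eqref{eq:PD} to the coefficients, we get an equivalence
\begin{equation}\label{eq:conormal}
\nu\circ W\simeq(W,C^*(K;L)[d]).
\end{equation}
It is bimonoidal, because \eqref{eq:PD} is monoidal in $K$ and is natural for base change and for direct sum functors.

We have $\Theta^{s-d}_q(W,C^*(K;L)[d])=R_q(K,A)[-d]$. The bivectors of the algebras $A_x$ give a natural map $C_*(K)\to R_2(K,A)$, since $C_*$ is left Kan extended from points. This map is compatible with $\langle a\rangle$, because $A\mapsto(A,\bL_A,\ell_2)$ is symmetric monoidal by Lemma \ref{lem:tower}. Evaluating it on the class $k[d]\to C_*(K)$ lifts \eqref{eq:conormal} to $\COSPAN(\cE_{\Theta^{s-d}_2})$. By the case $q=2$ of Theorem \ref{thm:tower}, this lift is a bimonoidal map
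\[ \OR^d(B)\longrightarrow\ALG(\cV_2). \]
\end{constr}

\begin{thm}\label{thm:affine}
The space of bimonoidal lifts of this map to $\ALG(\Alg_{\bP_m})$ is contractible.
\end{thm}

To prove this we introduce the complexes that contain the obstructions. Let $\cC_K$ be the tensor category that corepresents families $K\to B(-)$. It is the colimit over $K$ of the universal example for a point. In $\cC_K^{\otimes a}$ there are universal families $A^1,\dots,A^a$, and we write $A^S=\bigotimes_{j\in S}A^j$. Let $\Tw$ be the twisted arrow category of $\Fin$, with objects $\alpha\colon\langle a\rangle\to\langle a'\rangle$ and morphisms $\alpha\to\beta\alpha\gamma$. Define
\[ R^{\mathrm{add}}_q(K)=\lim_{\alpha\in\Tw}\ \bigoplus_{l=1}^{a'}R_q\bigl(K,A^{\alpha^{-1}(l)}\bigr), \]
where $\gamma$ acts by substituting tensor products for the $A^j$, and $\beta$ acts by external sums. We prove the following in the appendix.

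\begin{thm}\label{thm:vanish}
For every finite space $K$ and every $q\geq3$ we have $R^{\mathrm{add}}_q(K)\simeq0$. The same holds if $K$ is a union of components of a finite space $K'$ and the terms are computed in $\cC_{K'}^{\otimes a}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
For $q\geq3$, let $\Gamma_q$ be the space of bimonoidal lifts of \eqref{eq:conormal} to $\COSPAN(\cE_{\Theta^{s-d}_q[1]})$. By Theorem \ref{thm:tower}, the lifts of a given map from stage $q-1$ to stage $q$ form a space of paths in $\Gamma_q$. So it suffices to show that $\Gamma_q$ is contractible.

By the end formula for natural transformations, $\Gamma_q$ is a limit over pairs $\alpha\colon\langle a\rangle\to\langle a'\rangle$ and $\beta\colon\langle b\rangle\to\langle b'\rangle$ in $\Tw\times\Tw$. Each term is a product over $l\leq a'$ and $l'\leq b'$. Each factor is a space of lifts, natural in $\cC$, of a map out of $Z(\cC)=\OR^d(B(\cC)^a)^b$. By Lemma \ref{lem:lifts}, this factor is
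\[ \Omega^\infty\lim R_q\bigl(K,A^{\alpha^{-1}(l)}\bigr)[1-d], \]
with the limit taken over $\int_\cC\Delta^n_{/Z(\cC)}$. An object of this $\infty$-category consists of $\cC$, an index $I$, oriented diagrams $K^1,\dots,K^b$, and a map $A$ from $K'=\coprod_iK^i_I$ to $B(\cC)^a$. In the formula, $K=\coprod_{\beta(i)=l'}K^i_I$.

The functor to $\Delta^n_{/\OR^d(*)^b}$ that forgets $(\cC,A)$ has a left adjoint, given by the universal families in $\cC_{K'}^{\otimes a}$. Right Kan extension along the forgetful functor is therefore evaluation on these families. The remaining indexing category does not depend on $\alpha$, so we may take the limit over $\alpha$ first. This exhibits $\Gamma_q$ as a limit of spaces of the form $\Omega^\infty R^{\mathrm{add}}_q(K)[1-d]$. They are contractible by Theorem \ref{thm:vanish}.
\end{proof}

For $d=0$, evaluation at the point with its class $1\in H_0$ gives a natural map
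\[ \Psi\colon\Alg_{\bP_{s+1}}(\cC)^\simeq\longrightarrow\Alg_{\mathbb{E}_n}(\Alg_{\bP_{s+1-n}}(\cC))^\simeq. \]
It preserves the underlying commutative algebra and the bivector.

\begin{propn}\label{prop:point}
If $\cC$ has trivial twist, then $\Psi$ is an equivalence. It differs from the additivity equivalence by a natural automorphism of $\Alg_{\bP_{s+1}}$ over $\CAlg$.
\end{propn}
\begin{proof}
Let $A\in\mathcal{U}$ be the universal $\bP_{s+1}$-algebra, with weights forgotten. The additivity equivalence $\mathrm{add}$ of \cite{Saf} is natural and lies over $\CAlg$. By the Yoneda lemma, $\Psi=\mathrm{add}\circ\theta^*$ for an endomorphism $\theta$ of $\mathcal{U}$ that fixes the commutative algebra $A$.

On the operad $\pi_*\Hom(A^{\otimes r},A)=\bP_{s+1}(r)$, the map $\theta$ fixes the product. It multiplies the bracket by a scalar $c$, since the bracket spans the binary operations of its degree and symmetry. For the same reason, the binary operation underlying the bivector of $\mathrm{add}(A)$ is $c'$ times the bracket for some $c'$. As $\Psi$ preserves bivectors, $cc'=1$. So $\theta$ is an isomorphism on the operad. It is then fully faithful on the compact generators $A^{\otimes r}$, which it fixes, and hence it is an equivalence.
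\end{proof}

From now on we use $\Psi$ to identify Poisson stacks with objects of $\Cois^s_n$. To use the additivity equivalence instead, one precomposes everything below with $(\theta^*)^{-1}$.

\subsection{Field Theories from Poisson Stacks}\label{sec:stacks}

\begin{thm}\label{thm:aksz}
Let $X$ be an $s$-shifted Poisson stack. There is a symmetric monoidal functor $\mathrm{Or}^d_n\to\Cois^{s-d}_n$ whose underlying functor to spans of stacks is $K\mapsto X^K$. It is natural for equivalences in $X$, and for $d=0$ it takes the point to $X$.
\end{thm}
\begin{proof}
Since $\dArt$ has finite limits, $K\mapsto X^K$ is a functor $\Sf\to\dArt^\op$ that preserves finite colimits. By the Yoneda lemma, the point $\cP^\infty_X\in B(\cM_X)$ gives maps
\[ K\longrightarrow B(\cM_{X^K}),\qquad x\longmapsto\mathrm{ev}_x^*\cP^\infty_X, \]
natural in $K$. Theorem \ref{thm:affine} then gives symmetric monoidal maps $\OR^d(K)\to\ALG(\Alg_{\bP_m}(\cM_{X^K}))$, again natural in $K$. Together with \eqref{eq:taut} they yield a symmetric monoidal map
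\[ \OR^d(*)\longrightarrow\SPAN((\Sf)^\op;\OR^d(-))\longrightarrow\SPAN(\dArt;\ALG(\Alg_{\bP_m}(\cM))). \]

Now forget the brackets. By the naturality of \eqref{eq:coeff}, the resulting map is induced by the functor
\[ \textstyle\Sf\longrightarrow\int_Y\CAlg(\cM_Y),\qquad K\longmapsto\bigl(X^K,\ \colim_{x\in K}\mathrm{ev}_x^*\cP^\infty_X\bigr). \]
This is the functor that preserves finite colimits and takes the point to $(X,\cP^\infty_X)$. By \eqref{eq:P}, so is $K\mapsto(X^K,\cP^\infty_{X^K})$. The two are thus canonically equivalent, and the equivalence is monoidal for coproducts. Applying $U$, we get a symmetric monoidal functor to the pullback that defines $\Cois^{s-d}_n$. For $d=0$ its value at the point is $(X,\Psi(\cP^\infty_X))$.
\end{proof}

\begin{cor}\label{cor:tqft}
Evaluation at the positive point,
\[ \mathrm{Map}^\otimes(\Bord,\Cois^s_n)\longrightarrow(\Cois^s_n)^\simeq, \]
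has a section. It takes $X$ to a TQFT whose underlying functor to spans of stacks is $M\mapsto X^M$.
\end{cor}
\begin{proof}
In \cite{CHS} a symmetric monoidal functor $\Bord\to U\COSPAN(\PreOr^0(*))$ is constructed. It takes a bordism to the iterated cospan of the homotopy types of its faces, with their fundamental classes. On a cell $\sigma$ of dimension $j$, the map \eqref{eq:cap} is then the cap product
\[ C^*(M;L)\to C_*(M,\partial M;L)[-j] \]
for a compact oriented $j$-manifold with corners $M$. This is an equivalence by Poincar\'e--Lefschetz duality. So the functor lands in $\mathrm{Or}^0_n$, and we apply Theorem \ref{thm:aksz} and Proposition \ref{prop:point}.
\end{proof}

The next statement is the only one in this paper that uses the Cobordism Hypothesis \cite{Lurie}.

\begin{cor}\label{cor:so}
Assuming the Cobordism Hypothesis, the canonical action of $SO(n)$ on $(\Cois^s_n)^\simeq$ is trivial. The space of oriented extended TQFTs with values in $\Cois^s_n$ is then the space of maps from $BSO(n)$ to the space of $s$-shifted Poisson stacks.
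\end{cor}
\begin{proof}
Put $Y=(\Cois^s_n)^\simeq$. By Theorem \ref{thm:duals}, the space of oriented theories is $Y^{hSO(n)}$. A section of $Y^{hSO(n)}\to Y$ is an equivariant map from $Y$ with the trivial action to $Y$ whose underlying map is the identity. Such a map is an equivalence.
\end{proof}

\appendix
\section{Universal Polyvectors}

Here we prove Theorem \ref{thm:vanish}. We give a vanishing criterion for limits over $\Tw$ in \S\ref{sec:negl}, compute the relevant operations in \S\ref{sec:ops}, and combine the two in \S\ref{sec:proof}.

\subsection{Negligible Functors}\label{sec:negl}
Let $F$ be a functor from $\Fin^\op$ to graded vector spaces, and write $F(S)$ for $F(S_+)$. Then $F^\natural(\alpha)=\bigoplus_lF(\alpha^{-1}(l))$ is a functor on $\Tw$. We call $F$ \emph{negligible} if the derived limit of $F^\natural$ is zero. Negligible functors are closed under retracts, and satisfy two-out-of-three in short exact sequences. We call $F$ \emph{reduced} if $F(\emptyset)=0$, and \emph{polynomial} if its cross-effects vanish above some degree. Put $\mathsf t(S)=k^S$.

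The following is a form of Pirashvili's vanishing lemma.

\begin{lemma}\label{lem:negl}
The functor $V\otimes\mathsf t^{\otimes c}$ is negligible for every $V$ and every $c\geq2$. Any tensor product of two reduced polynomial functors is negligible.
\end{lemma}
\begin{proof}
Let $Y(\alpha)$ be the set of maps $i\colon\langle c\rangle\to\langle a\rangle$ such that $\alpha i$ is active. Let $Y'(\alpha)$ be the subset where $\alpha i$ is not constant on $\{1,\dots,c\}$. These are presheaves on $\Tw$, and $(V\otimes\mathsf t^{\otimes c})^\natural$ consists of the functions $Y\to V$ that vanish on $Y'$. Its derived limit is therefore the relative cohomology of their categories of elements. In the category of elements of $Y$ there is a natural zigzag
\[ (\alpha,i)\longrightarrow(\alpha i,\id)\longleftarrow(\id_{\langle c\rangle},\id). \]
For $c\geq2$ it restricts to $Y'$. Both categories are thus weakly contractible, which proves the first claim.

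Let $F$ be reduced of degree $c\geq1$, with $c$th cross-effect $V$. The projection $F(\langle c\rangle)\to V$ induces a map $F\to(V\otimes\mathsf t^{\otimes c})^{\mathfrak S_c}$ that is an isomorphism on $c$th cross-effects. Its kernel and cokernel are reduced and of lower degree, and its target is a retract of $V\otimes\mathsf t^{\otimes c}$. The second claim now follows from the first, by induction on the two degrees.
\end{proof}

\subsection{Operations in the Universal Example}\label{sec:ops}
Let $E$ be a finite set and $x\colon E\to K$ a map. For $E'\subseteq E$, let $\Pi_{E'}$ be the homotopy fibre of the diagonal $K\to K^{E'}$ at $x|_{E'}$. We write $\Lie(E')$ for the Lie part of $\bP_{s+1}(E')$, which has weight $|E'|-1$.

\begin{lemma}\label{lem:ops}
For the universal family $A$ in $\cC_K$, we have
\[ \bigoplus_w\pi_*\Hom\Bigl(\bigotimes_{e\in E}A_{x_e},W(w)\Bigr)\cong C_E:=\bigoplus_\lambda\bigotimes_{E'\in\lambda}\Lie(E')\otimes H_*(\Pi_{E'}), \]
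where $\lambda$ runs over the partitions of $E$. The answer is the same in $\cC_{K'}$ if $K$ is a union of components of $K'$.
\end{lemma}
\begin{proof}
Let $\cC^0_K$ be the free tensor category on a $K$-family of objects $V_y$. It consists of functors from $\coprod_rK^r_{h\mathfrak S_r}$ to $\Mod_k^{\mathrm{gr}}$, with Day convolution, and $\bigotimes_eV_{x_e}$ corepresents evaluation at $x$.

Define tensor functors $i\colon\cC^0_K\to\cC_K$ and $u\colon\cC_K\to\cC^0_K$ by $i(V)=A$ and $u(A)=\bP_{s+1}(V)$. The maps $V\to\bP_{s+1}(V)$ and $\bP_{s+1}(A)\to A$ define monoidal transformations $\id\to ui$ and $iu\to\id$. These satisfy the triangle identities, so $i\dashv u$. We must therefore evaluate
\[ u(W)=\Sym\bigl(\colim_{y\in K}\Lie(V_y)\bigr) \]
at $x$. The value of $\Lie(V_y)$ at $x|_{E'}$ is $\Lie(E')\otimes C_*(\prod_{e\in E'}\mathrm{Path}(x_e,y))$. Its colimit over $y$ is $\Lie(E')\otimes C_*(\Pi_{E'})$, and $\Sym$ produces the sum over partitions. Passing to $K'$ does not change the path spaces.
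\end{proof}

Write $W^S$ for the colimit of the family $A^S$, and put
\[ F_E(S)=\bigoplus_w\pi_*\Hom\Bigl(\bigotimes_eA^S_{x_e},W^S(w)\Bigr). \]
Lemma \ref{lem:ops}, applied to $K\times S$, gives $F_E(S)=C_E^{\otimes S}$. This is a functor on $\Fin^\op$: maps of sets act by substitution, and inclusions act by tensoring with the multiplication of the new factors. It is polynomial in each weight, as $C_E$ is $k$ in weight zero.

The space $F_E(S)$ is a sum indexed by families $(\lambda_j)_{j\in S}$ of partitions of $E$. For a partition $\lambda$, multiplication in $W^S$ embeds $\bigotimes_{E'\in\lambda}F_{E'}$ as the subfunctor of $F_E$ where all the $\lambda_j$ refine $\lambda$. Let $\Phi_E$ be the quotient of $F_E$ by these subfunctors, for all $\lambda\neq\{E\}$. Then $F_E$ has a finite filtration with quotients $\bigotimes_{E'\in\lambda}\Phi_{E'}$, one for each $\lambda$.

\begin{lemma}\label{lem:trees}
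The functor $\Phi_E$ is reduced if $|E|\geq2$, and it vanishes in weights below $|E|-1$. Let $\Phi_E^{\mathrm{pt}}$ be the same functor for $K=*$. In weight $|E|-1$, the map $H_*(\Pi_E)\otimes\Phi_E^{\mathrm{pt}}\to\Phi_E$ induced by the points of $K$ is an isomorphism.
\end{lemma}
\begin{proof}
The space $F_E(\emptyset)=k$ consists of products, which gives the first claim. To $(\lambda_j)$ associate the bipartite graph that joins each element of $E$ to the block containing it in each $\lambda_j$. The summands of $\Phi_E$ correspond to the connected graphs. A summand of weight $w=\sum_j(|E|-|\lambda_j|)$ has a graph of Euler characteristic $|E|-w$. So $w\geq|E|-1$, with equality exactly for trees. The product of the spaces $\Pi_{E'}$ over all blocks is the space of maps from the graph to $K$ that extend $x$. For a tree, the map from $\Pi_E$ to this space is an equivalence.
\end{proof}

\subsection{Proof of the Vanishing Theorem}\label{sec:proof}
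By the last sentence of Lemma \ref{lem:ops}, the following argument applies equally in $\cC_{K'}^{\otimes a}$.

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
For $x\in K^q$, define a functor on $\Tw$ by
\[ G_x(\alpha)=\bigoplus_l\Hom_{W^S}\Bigl(\bigotimes_{i=1}^qL^S_{x_i},W^S(q-1)\Bigr),\qquad S=\alpha^{-1}(l). \]
Since $K$ is finite, $R^{\mathrm{add}}_q(K)$ is a shift of the $\mathrm{sgn}^{s+1}$-isotypic summand of $\colim_{x\in K^q}\lim G_x$ for the action of $\mathfrak S_q$.

\emph{Step 1: The Harrison filtration.} The module $L_y$ is the derived module of indecomposables of the augmentation ideal $\mathfrak m_y$ of $W\otimes A_y\to W$. It has the exhaustive Harrison filtration, whose $r$th quotient is a retract of a finite sum of shifts of $\mathfrak m_y^{\otimes r}$, and whose first term is $\mathfrak m_y$.

This filtration is natural on $\Tw$. It commutes with tensor functors and base change. The projections used in external sums come from maps of augmented algebras $W\otimes A\otimes A'\to W\otimes A$, and these maps are canonical because the unit augmented algebra is a zero object.

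So $G_x$ is the limit of a tower. Its layers are indexed by $r_1,\dots,r_q\geq1$, and are retracts of finite sums of shifts of
\[ G_E(\alpha)=\bigoplus_l\Hom_{W^S}\Bigl(\bigotimes_{e\in E}\mathfrak m^S_{x_e},W^S(q-1)\Bigr). \]
Here $E$ has $r_i$ elements placed at $x_i$, so $|E|\geq q$. From the splitting $W\otimes A_y=W\oplus\mathfrak m_y$ we get $\pi_*G_E=N_E^\natural$, where $N_E$ is the weight $q-1$ part of the quotient of $F_E$ by the subfunctors $F_{E\setminus e}\otimes F_{\{e\}}$.

The functor $N_E$ is filtered by the weight $q-1$ parts of $\bigotimes_{E'\in\lambda}\Phi_{E'}$, for the partitions $\lambda$ without singletons. By Lemmas \ref{lem:negl} and \ref{lem:trees}:
\begin{itemize}
\item all these terms vanish if $|E|>2(q-1)$, so the tower is finite;
\item the terms where $\lambda$ has at least two blocks are negligible;
\item the term with one block vanishes unless $|E|=q$.
\end{itemize}
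A bounded-below functor whose homotopy groups all have zero derived limit has zero limit, by its Postnikov tower. Hence $\lim G_x\simeq\lim G_E$ for $E=\{1,\dots,q\}$.

\emph{Step 2: Reduction to a point.} Let $G^{\mathrm{pt}}$ be the functor for $K=*$. Each $y\in K$ gives a map $G^{\mathrm{pt}}\to G_{(y,\dots,y)}$. By adjunction we get an $\mathfrak S_q$-equivariant family of maps
\[ C_*(\Pi_{\{1,\dots,q\}})\otimes G^{\mathrm{pt}}\longrightarrow G_x,\qquad x\in K^q, \]
compatible with the towers. Step 1 applies to the source as well. On the only term not shown there to be negligible, the map is an isomorphism by Lemma \ref{lem:trees}. So it is an equivalence on limits. Taking the finite colimit over $K^q$ gives
\[ R^{\mathrm{add}}_q(K)\simeq C_*(K)\otimes R^{\mathrm{add}}_q(*). \]

\emph{Step 3: The case of a point.} Let $K=*$ and $E=\{1,\dots,q\}$. It suffices to show that the $\mathrm{sgn}^{s+1}$-isotypic part of $N_E$ for the subgroup $\mathfrak S_{q-1}$ is negligible.

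The dual of the coalgebra $C_E=\bP_{s+1}(q)$ is the Arnold algebra $H_q$ \cite{Cohen}; the case $s\leq0$ follows from that of positive $s$ by an even regrading. It has generators $\omega_{ij}=(-1)^{s+1}\omega_{ji}$ of degree $s$ and weight $1$, with relations
\[ \omega_{ij}^2=0,\qquad\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0. \]
It is a free $H_{q-1}$-module on $1,\omega_{1q},\dots,\omega_{q-1,q}$. The dual of $N_E(S)$ is spanned by the monomials in $H_q^{\otimes S}$ of weight $q-1$ in which every index occurs.

Filter $H_q$ by powers of the ideal generated by the $\omega_{ij}$ with $i,j<q$. Each product $\omega_{iq}\omega_{jq}$ lies in this ideal. So the associated graded algebra is $H_{q-1}\otimes(k\oplus V)$, where $V$ is spanned by the $\omega_{iq}$ and $V^2=0$. The filtration is $\mathfrak S_{q-1}$-equivariant, and it respects the decomposition by weight and by the set of indices that occur. It thus filters $N_E$ by the duals of summands of
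\[ H_{q-1}^{\otimes S}\otimes(k\oplus V)^{\otimes S}. \]

The summands where both factors have positive weight give negligible functors, by Lemma \ref{lem:negl}. The second factor cannot have weight zero, since the index $q$ must occur. If the first factor has weight zero, the summand is spanned by the products $\omega_{1q}\cdots\omega_{q-1,q}$ with the factors placed in distinct positions of $S$. The group $\mathfrak S_{q-1}$ permutes these products with the sign $\mathrm{sgn}^s$. Their $\mathrm{sgn}^{s+1}$-isotypic part is therefore $\Lambda^{q-1}k[S]$. Its dual is a retract of $\mathsf t^{\otimes(q-1)}$, which is negligible because $q\geq3$.
\end{proof}

\begin{thebibliography}{CPTVV}
\bibitem[AT]{AT} G.~Arone and V.~Turchin, \emph{Graph-complexes computing the rational homotopy of high dimensional analogues of spaces of long knots}, Ann. Inst. Fourier 65 (2015).
\bibitem[CHS]{CHS} D.~Calaque, R.~Haugseng and C.~Scheimbauer, \emph{The AKSZ construction in derived algebraic geometry as an extended topological field theory}, Mem. Amer. Math. Soc. (2025), arXiv:2108.02473.
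\bibitem[CPTVV]{CPTVV} D.~Calaque, T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi, \emph{Shifted Poisson structures and deformation quantization}, J. Topol. 10 (2017).
\bibitem[Co]{Cohen} F.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in Lecture Notes in Math. 533, Springer, 1976.
\bibitem[FGK]{FGK} J.~Francis, O.~Gwilliam and R.~Kaipa, \emph{Quantization of Betti mapping stacks}, arXiv:2611.16137.
\bibitem[FTW]{FTW} B.~Fresse, V.~Turchin and T.~Willwacher, \emph{The rational homotopy of mapping spaces of $E_n$ operads}, arXiv:1703.06123.
\bibitem[GH]{GH} O.~Gwilliam and R.~Haugseng, \emph{Linear Batalin--Vilkovisky quantization as a functor of $\infty$-categories}, Selecta Math. 24 (2018).
\bibitem[GS]{GS} O.~Gwilliam and C.~Scheimbauer, \emph{Duals and adjoints in higher Morita categories}, arXiv:1804.10924.
\bibitem[H1]{Morita} R.~Haugseng, \emph{The higher Morita category of $\mathbb E_n$-algebras}, Geom. Topol. 21 (2017).
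\bibitem[H2]{Spans} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. 289 (2018).
\bibitem[H3]{Enr} R.~Haugseng, \emph{Algebras for enriched $\infty$-operads}, arXiv:1909.00042.
\bibitem[HMS]{HMS} R.~Haugseng, V.~Melani and P.~Safronov, \emph{Shifted coisotropic correspondences}, J. Inst. Math. Jussieu 21 (2022), arXiv:1904.11312.
\bibitem[JF]{JF} T.~Johnson-Freyd, \emph{Poisson AKSZ theories and their quantizations}, in String-Math 2013, Proc. Sympos. Pure Math. 88 (2014).
\bibitem[L1]{Lurie} J.~Lurie, \emph{On the classification of topological field theories}, arXiv:0905.0465.
\bibitem[L2]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Me]{Melani} V.~Melani, \emph{Poisson bivectors and Poisson brackets on affine derived stacks}, Adv. Math. 288 (2016).
\bibitem[PTVV]{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).
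\bibitem[Pi]{Pir} T.~Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).
\bibitem[Pr]{Pridham} J.~P.~Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. 10 (2017).
\bibitem[RV]{RV} E.~Riehl and D.~Verity, \emph{Homotopy coherent adjunctions and the formal theory of monads}, Adv. Math. 286 (2016).
\bibitem[Sa]{Saf} P.~Safronov, \emph{Braces and Poisson additivity}, Compos. Math. 154 (2018).
\bibitem[SSS]{SSS} C.~Scheimbauer, P.~Steffens and W.~Stewart, \emph{On dualizability and invertibility in the higher Morita category}, arXiv:2607.16953.
\bibitem[To]{Tomic} N.~Tomi\'c, \emph{AKSZ construction for shifted Poisson structures}, preprint, 2026.
\end{thebibliography}

\end{document}
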